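# Self-Segregation vs. Clustering in a Wealthy Population: An Exact Critical Point of the Evolutionary Minority Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Competing agents in the evolutionary minority game are known to cluster around cautious strategies when the prize-to-fine ratio $R$ is low. For $R\ge1$ they are believed to self-segregate. We prove that segregation also fails on the wealthy side. For $N$ agents with a deep mutation threshold, it ends in a first-order transition at $R_c\simeq1+\sqrt{12/(\pi N)}$. We obtain the strategy distribution and the efficiency on both sides in closed form. Just below $R_c$, a gap containing $37\%$ of all strategies is emptied. Above $R_c$, selection removes extreme agents instead. We also prove that clustering returns at finite thresholds.

---

Traders, drivers and foragers often profit by doing what most of their competitors do not. The minority game [1] models this situation, and its evolutionary version (EMG) [2] asks which strategies survive when losers are replaced.

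In the EMG an odd number $N$ of agents repeatedly choose one of two rooms. Each follows a common prediction with probability $p$, its gene, and opposes it otherwise. Members of the minority gain $R$ points and the others lose one. An agent whose score falls strictly below $d<0$ mutates: it draws a new gene uniformly from $[0,1]$ and its score returns to zero. Initially the scores are zero and the genes are independent and uniform.

For $R=1$ the gene distribution $P(p)$ is U-shaped [2], because a cautious agent suffers most from its own impact on the outcome [4]. Hod and Nakar [3] found numerically that extreme behavior is not generic: at low $R$ the agents cluster around $p=\frac12$. Later work related this to temporal oscillations [5] and examined the role of the mutation rule [6]. The adiabatic theory of Chen, Wang and Yuan [7] places the transition at $|d|\propto(1-R)\sqrt N$, with an undetermined prefactor.

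In this picture the segregated phase has no upper end. Reference [3] did observe that efficiency deteriorates at large $R$, and freezing is known in games with unequal rooms [8]. We know of no earlier identification of a second transition in $R$. In this Letter we prove that there is one, locate it exactly, and solve the model on both sides.

Let
$$x=2p-1,\qquad b=\frac{R+1}2,\qquad \delta=\frac{R-1}{R+1},\qquad M=\sum_ix_i,\qquad V=\sum_i(1-x_i^2).$$
The efficiency $E$ is the expected size of the minority divided by $(N-1)/2$. Define
$$\theta_c=\sqrt{3/\pi},\qquad v(y)=\tfrac13(1-y)(2+y).$$

**Theorem 1.** Fix $\theta>0$, let $\delta=\theta/\sqrt N$, and observe the game after $T|d|\sqrt N/b$ rounds. Take $|d|\to\infty$, then $N\to\infty$, then $T\to\infty$. The following limits hold in probability.

(i) If $\theta<\theta_c$, the empirical gene distribution converges to
$$P(p)=\begin{cases}0,&|2p-1|<y_\theta,\\ 1/(1-y_\theta),&|2p-1|>y_\theta,\end{cases}\tag{1}$$
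where $y_\theta$ is the unique root in $(0,1)$ of
$$\frac{(1-y)(1+y)^2}{2+y}=\frac{\pi\theta^2}{6}.\tag{2}$$
The number of mutations per agent tends to $y_\theta/(1-y_\theta)$.

(ii) If $\theta>\theta_c$, there are only $|M_0|+o(\sqrt N)$ mutations, where $M_0=O(\sqrt N)$ is the initial value of $M$. They lower $\sum_ix_i^2$ by $\frac23|M_0|+o(\sqrt N)$. The distribution thus stays uniform to leading order, and the leading correction narrows it. We set $y_\theta=0$ in this case.

In both cases $\sqrt N(1-E)\to\sqrt{2v(y_\theta)/\pi}$.

Table I shows that the transition is discontinuous. The critical ratio is $R_c\simeq1+\sqrt{12/(\pi N)}$, about $1.02$ for $N=10001$.

TABLE I. Exact long-time properties of the population.

| | gap $y_\theta$ | mean of $x^2$ | mutations per agent | $\sqrt N(1-E)$ |
|---|---|---|---|---|
| $\theta\ll1$ | $1-\pi\theta^2/8$ | $1-\pi\theta^2/8$ | $8/(\pi\theta^2)$ | $\theta/2$ |
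| $\theta\uparrow\theta_c$ | $(\sqrt3-1)/2$ | $1/2$ | $1/\sqrt3$ | $1/\sqrt\pi$ |
| $\theta>\theta_c$ | $0$ | $1/3$ | $0$ | $2/\sqrt{3\pi}$ |

The loss of segregation does not require an infinite threshold. Let $P_t(p)$ be the gene density after $t$ rounds, averaged over runs.

**Theorem 2.** Fix $R$, $d$ and a round $t>|d|$, and let $N\to\infty$.

(i) For $d=-4$, the threshold of Ref. [3], and every $R\ge3$, we have $\liminf P_t(\frac12)>1.002$. The distribution is therefore not U-shaped.

(ii) For all sufficiently large $|d|$ and every $R\ge1+4\ln|d|/|d|$, $P_t(\frac12)$ exceeds both $1$ and $P_t(0)=P_t(1)$, by margins independent of $t$.

The mechanism behind Theorem 1 is a feedback. The cost of an agent's own impact is proportional to $(1-x^2)/\sqrt V$. Removing the most cautious agents lowers $V$, which raises this cost for those who remain. Equation (2) is the point at which the process stops. The difficulty is that agents also gain and lose from the fluctuating bias of the population, the effect responsible for clustering at $R<1$ [5,7]. We must show that this bias cannot change the outcome.

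We now prove the theorems. A mutation will be called the death of one agent and the birth of another.

*Step 1: the deep-threshold dynamics.* Let $a_i=1$ if agent $i$ follows the prediction and $a_i=-1$ otherwise, and let $s=\operatorname{sign}\sum_ia_i$. The agent's score changes by $b(\delta-a_is)$. Given the genes, let $\bar s$ be the mean of $s$, and let $q_i$ be the probability that the other agents are tied. As shown in Ref. [4], the mean of $a_is$ is $x_i\bar s+(1-x_i^2)q_i$.

Measure time in units of $|d|\sqrt N/b$ rounds, and define the wealth $u_i=1+\text{score}_i/|d|$. Between mutations the score increments are bounded, independent and identically distributed. By the law of large numbers, as $|d|\to\infty$ the game converges on bounded time intervals to
$$\dot u_i=\theta-(1-x_i^2)\sqrt Nq_i-x_i\dot h,\qquad \dot h=\sqrt N\bar s,\qquad h(0)=0,\tag{3}$$
with death at $u_i=0$ and birth at $u_i=1$.

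This requires that simultaneous deaths have probability zero. The slopes in (3) are polynomials in the genes, affine in the newest gene $x_j$. A tie between $i$ and $k$ for more than one value of $x_j$ forces $\dot u_i$ and $\dot u_k$ to be proportional as functions of $x_j$. That is a polynomial condition on the other genes, and it does not hold identically. For $k=j$, set all the other genes to $1$. For $i,k\ne j$, set $x_i=-x_k=1$ and split the rest equally between $\pm1$. The second example also excludes a tie at the first death.

The function $v(y)$ is the mean of $1-x^2$ over $y<|x|<1$. Put $F(y)=(1-y^2)\sqrt{2/\pi v(y)}$, so that (2) reads $F(y)=\theta$. We have $F(0)=\theta_c$ and $F(1^-)=0$, and $F'$ has the sign of $1-5y-2y^2$. For $\theta<\theta_c$ the root $y_\theta$ is therefore unique, and $F>\theta$ on $[0,y_\theta)$.

Choose $y$ slightly above $y_\theta$, so that $F(y)<\theta$. Then choose $y'\in[y_\theta,y)$ with
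$$(1-y'^2)\sqrt{2/\pi v(y)}\le\theta.\tag{4}$$
For $\theta>\theta_c$ we can and do take $y'=0$. Stop the process at the first time $\sigma$ at which one of the following occurs:

- $t=T$;
- $V\le v(y)N$;
- $|h|=h_0\equiv4(1+\theta T)$;
- the number of deaths reaches $2N/(1-y)$.

Below, $c$ and $C$ denote positive constants independent of $N$, and error terms are uniform in $t\le\sigma$.

For a sum of independent Bernoulli variables with variance $\omega^2$, the normal approximation has error $O(\omega^{-2})$ for point probabilities and $O(\omega^{-1})$ for the distribution function [9]. With $\Phi$ the normal distribution function and $Q=\sqrt{2N/\pi V}$, this gives
$$\sqrt Nq_i=Qe^{-M^2/2V}+O(N^{-1/2}),\qquad \dot h=\sqrt N\,[2\Phi(M/\sqrt V)-1]+O(1).\tag{5}$$

List the first $CN$ genes in order of birth. The empirical distribution function of $L$ samples has a uniform error above $\epsilon$ with probability at most $2e^{-2L\epsilon^2}$ [10]. Hence, with probability tending to one, every block of $L$ consecutive genes has, in every interval, a count within $\sqrt L\ln N$ of its mean. We work on this event. In particular, each block sums to at most $2\sqrt L\ln N$ in modulus.

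*Step 2: deaths are balanced.* Let $K=N^{2/5}$. A dying agent has $\dot u<0$, so $x\dot h\ge-C$. If $M\ge K/2$, then $\dot h\ge cK$, and the dying gene satisfies $x\ge-N^{-1/3}$. At most $CN^{2/3}$ genes lie in $[-N^{-1/3},N^{-1/3}]$. Over $L$ consecutive deaths with $M\ge K/2$, the increase of $M$ is therefore at most
$$2\sqrt L\ln N-LN^{-1/3}+CN^{1/3}\le CN^{1/3}\ln^2N\ll K.$$
The same argument applies to $-M$. So $|M|\le3\sqrt N\ln N$ always, and $|M|\le K$ once $|M|$ has fallen to $K/2$.

Before that fall, $h$ is monotone with speed at least $cK$, so this initial stage lasts a time $O(1/K)$. It follows from (5) that $h$ has total variation $O(K)$ and that $\int|\sqrt Nq_i-Q|\,dt=o(1)$. An agent born at time $\tau$ therefore has wealth
$$u=w-xg+o(1),\qquad w=1+\theta(t-\tau)-(1-x^2)z,\tag{6}$$
where $z=\int_\tau^tQ\,dt'$ and $g=h(t)-h(\tau)$.

Cut $[0,\sigma]$ into $O(N^{9/20})$ *slots*, in each of which $t$ and $h$ vary by at most $N^{-1/20}$. The *level* of a birth or death is the value of $h$ at the start of its slot. In any part of a slot, both the change of $M$ and the sum of the new genes are $O(\sqrt N\ln N)$. Hence
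$$\sum_{\rm slots}\Big|\sum_{\text{deaths in the slot}}x\Big|=o(N),\tag{7}$$
and this remains true if the process is cut off at any time.

Agents born in one slot form a *cohort*, and the initial population is a further cohort. Cohorts with fewer than $\sqrt N$ members contain $o(N)$ agents in total and will be ignored. Cohort $j$ has $n_jN$ members and birth level $h_j$. Its genes are uniform up to a relative error $o(1)$, and its members share the same $z$ and $g$ up to $o(1)$.

Write $w=z(x^2+e)$ and $\gamma=g/z$, where $e$ does not depend on $x$. Let $y_j(t)$ be the largest $|x|$ for which $w$ has reached zero by time $t$, with $y_j=0$ if there is none. By (4), $y_j\le y'$. Since $w\ge1-z$ and $e\ge-y_j^2$,
$$w\ge\tfrac12\big(x^2-y_j(t)^2\big)\quad\text{at all times up to }t,\ \text{ if }|x|\ge y_j(t).\tag{8}$$

For a quantity $f$ evaluated at death, let $\langle f\rangle$ be $2/(n_jN)$ times its sum over the members dead by time $t$. Put
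$$S=\langle1\rangle,\qquad L_j=\langle xg\rangle,\qquad G_j=\langle g^2\rangle,\qquad G=\sum_jn_jG_j.$$
Thus $S$ is the length of the set of dead genes. Our goal is $G=o(1)$, which says that the bias is irrelevant to almost every death.

*Step 3: two properties of a cohort.*

**Lemma A.** If a member is alive at time $t$ with $w\le-\eta<0$, then $G_j(t)\ge c(\eta)>0$.

*Proof.* Its gene satisfies $x^2\le y_j^2-\eta'$ with $\eta'=c\eta$. Consider the time, not later than $t$, at which $e=-y_j^2$. The member was alive then, so $x\gamma\le-\eta'+o(1)$. By symmetry we may assume $\gamma\ge\eta'-o(1)$.

Let $r=\min(\eta'/3,1-y')$. Genes $\xi\in[y_j+r/2,\,y_j+r]$ satisfy $\xi^2-y_j^2\le2r\xi$, so (6) assigns them negative wealth and they are dead. By (8), each died with $|g|\ge r^2/8-o(1)$. ∎

**Lemma B.** For any family of cohorts,
$$\sum n_jG_j(t)\le C\sup_{t'\le t}\sum n_jL_j(t')+o(1).$$

*Proof.* Let $\tilde z=\max(z,\frac12)$ and $\Lambda_j=\langle xg/\tilde z\rangle$. Call a death regular if $w\ge-\eta_0$, where $\eta_0$ is a small constant. We claim that at each regular death
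$$xg/\tilde z\ \ge\ x^2-S^2/4+cg^2-o(1).\tag{9}$$
If $z<\frac12$, this follows from $xg=w+o(1)\ge(1+x^2)/2-o(1)$, because $g$ is bounded.

If $z\ge\frac12$, the wealth (6) is a convex parabola in the gene, with roots $x$ and $x'=\gamma-x$ up to $o(1)$. All members between the roots are dead. If $|x'|\le1$, then $S\ge|x-x'|-o(1)$, and (9) follows from the identity
$$x\gamma=x^2-(x-x')^2/4+\gamma^2/4.$$

Otherwise we may assume $x'>1$. Then $S\ge1-x-o(1)$, and it suffices to show $xx'+S^2/4\ge\frac18-o(1)$. This is clear for $x\ge0$. For $x<0$ we have $xx'=e+o(1)\ge-y'^2-o(1)$, so $\gamma\ge1-y'-o(1)$. Regularity gives $|x|\gamma\le2\eta_0+o(1)$. Hence $xx'=x\gamma-x^2\ge-\frac18$ for small $\eta_0$, which proves (9).

Now sum (9) over the deaths. Since the genes are uniform, $\langle x^2\rangle\ge S^3/12-o(1)$. Since $S$ grows in equal steps, $\langle S^2/4\rangle=S^3/12+o(1)$. Therefore $\Lambda_j\ge cG_j-o(1)$ as long as all deaths are regular.

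If an irregular death has occurred, that agent had $w\le-\eta_0/2$ a fixed time earlier, because $|\dot w|\le C$. Lemma A then gives $\int_0^tG_j\ge c$. Both $\Lambda_j$ and $G_j$ are bounded, so in either case
$$\Lambda_j'\equiv\Lambda_j+C\int_0^tG_j\,dt'\ \ge\ cG_j-o(1).$$
Integration by parts gives $\tilde z\Lambda_j=L_j+\int\Lambda_j\,d\tilde z$. Hence $\frac12\Lambda_j'\le L_j+C\int_0^t\Lambda_j'\,dt'+o(1)$. Sum with weights $n_j$ and apply Gronwall's inequality. ∎

*Step 4: the bias is irrelevant.* We show that $G=o(1)$ and that all but $o(N)$ deaths occur at level $o(1)$. Assume both statements up to time $t_0$; they are trivial for $t_0=0$. We extend them to $t_0+\Delta$, where $\Delta>0$ is independent of $N$ and $t_0$.

Call a cohort *old* if it was born by $t_0$, and *new* otherwise. After discarding $o(N)$ agents, all old cohorts have $h_j=o(1)$. Take $\Delta$ so small that new cohorts have $z\le\frac12$. Every death in a new cohort then has $xg\ge\frac12-o(1)$.

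Let $NY$ be the number of deaths in the window at levels $|h|>\frac14$. Let $NZ$ be the number of deaths from new cohorts with $|h_j|\le\frac14$; each of these has $xh\ge\frac14-o(1)$. The remaining new cohorts have at most $NY$ members. By (7), the sum of $xh$ over all deaths is $o(N)$. Thus, at all times up to $t_0+\Delta$,
$$\tfrac12\sum_{\rm old}n_jL_j+\tfrac14Z\le h_0Y+o(1).\tag{10}$$
Let $G'$ be the old cohorts' share of $G(t_0+\Delta)$. Lemma B gives
$$G'\le CY+o(1),\tag{11}$$
with $C$ independent of $\Delta$.

We next bound $Y$ by an arbitrarily small multiple of $G'$. For $a\ge\frac14$, let $NY_a$ count the deaths in the window at levels above $a$. Fix a small $\kappa>0$. Those with $x\le\kappa$ are of three kinds.

(a) *Deaths from new cohorts.* Here $xg\ge\frac12-o(1)$ and $|g|\le2h_0$ force $x<-\kappa$ and $h_j>a+\frac13$. There are at most $NY_{a+1/3}$ of them.

(b) *Deaths from old cohorts with $x<-\kappa$.* These have $w\le-\kappa/5$. If $\Delta\ll\kappa$, they had $w\le-\kappa/10$ already at $t_0$. By Lemma A and $G(t_0)=o(1)$, there are $o(N)$ of them.

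(c) *Deaths from old cohorts with $|x|\le\kappa$.* Here $z\ge\frac12$ and $\gamma\ge3c_1$ for a constant $c_1\in(0,\frac12)$ independent of $\kappa$. For $\kappa<c_1/2$, all members with genes in $[c_1,2c_1]$ lie between the roots and are dead.

If all those members died with $w\ge c_1^2/8$, then $G_j\ge c$. If one did not, the agent with gene $x$ was alive at that moment with $w\le-c_1^2/4$, and Lemma A again gives $G_j\ge c$. Cohorts with $G_j\ge c$ have total weight at most $CG'$, and a fraction $\kappa+o(1)$ of their members has $|x|\le\kappa$. So there are at most $C\kappa G'N+o(N)$ deaths of this kind.

Apply (7) to the slots above level $a$. The deaths there with $x>\kappa$ number at most those of kind (c), plus $1/\kappa$ times those of kinds (a) and (b), plus $o(N)$. Altogether,
$$Y_a\le C\kappa G'+(1+1/\kappa)\,Y_{a+1/3}+o(1).$$
Now $Y_a=0$ for $a\ge h_0$. Iterate from $a=\frac14$, choosing $\kappa$ smaller at each of the finitely many stages, and then choose $\Delta$. Treat negative levels in the same way. For any prescribed $\eta>0$ we obtain $Y\le\eta G'+o(1)$.

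With (11), this gives $G'=o(1)$ and $Y=o(1)$. By the Cauchy–Schwarz inequality $\sum_{\rm old}n_jL_j=o(1)$, so (10) gives $Z=o(1)$. New cohorts therefore suffer $o(N)$ deaths, and almost all other deaths have $h=g+h_j=o(1)$. This completes the induction.

*Step 5: the distribution.* Fix $\eta>0$. By (8) and $G=o(1)$, only $o(N)$ agents with $x^2\ge y_j^2+\eta$ have died. By Lemma A, only $o(N)$ with $x^2\le y_j^2-\eta$ are alive. Up to $o(N)$ agents, the population thus has the density
$$P(p,t)=\sum_jn_j\,\mathbf 1\{|2p-1|>y_j(t)\},\tag{12}$$
where $n_j$ counts the members born by time $t$.

Put $\beta(t)=\sum_jn_j$. Since $y_j\le y'$, we have $V/N\ge v(y')-o(1)>v(y)$ and $\beta\le1/(1-y')+o(1)$. Also, $|h|=h_0$ would kill all initial agents with $|x|>\frac12$ on one side, contrary to (12). Hence $\sigma=T$.

Now let $\theta<\theta_c$, and let $f_r(t)$ be the fraction of agents with $|x|<r$. Since $|v'|\le1$, (12) gives
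$$V/N\le v(r)+f_r+o(1).$$
We claim that $\int_0^Tf_r\,dt\le C_r+o(1)$ for every $r<y_\theta$, with $C_r$ independent of $T$.

Fix $r_*<y_\theta$. Because $F>\theta$ on $[0,r_*]$, there are $\epsilon,\eta>0$ such that, for $r\le r_*$,
$$f_r\le\epsilon\quad\Longrightarrow\quad[1-(r+\epsilon)^2]\,Q\ge\theta+\eta.$$
The claim is trivial for $r=0$. If it holds for $r$, the times with $f_r>\epsilon$ have measure at most $(C_r+1)/\epsilon$. For $|x|\le r+\epsilon$, $w$ rises at rate at most $\theta$ during these times, and falls at rate at least $\eta$ otherwise. Every cohort thus has $y_j\ge r+\epsilon$ beyond a fixed age. Since $\beta$ is bounded independently of $T$, the claim follows for $r+\epsilon$, and in finitely many steps for $r_*$.

Given $r<y_\theta$ and $\eta>0$, for large $T$ there is therefore a time $t\le T$ with $f_r(t)\le\eta$. The density (12) never exceeds $\beta$, and $\beta$ is nondecreasing. So
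$$\frac{1-\eta}{1-r}-o(1)\le\beta(T)\le\frac1{1-y'}+o(1).$$
On $|x|>y'$ the density equals $\beta$. Letting $r\uparrow y_\theta$, $y\downarrow y_\theta$ and $\eta\to0$ proves (1) and the mutation count.

Finally, $M=o(\sqrt N)$ at time $T$, so the mean of $|\sum_ia_i|$ is asymptotic to $\sqrt{2V/\pi}$. This gives the efficiency in both phases.

*Step 6: the wealthy phase.* For $\theta>\theta_c$ we have $y_j=0$ and $w\ge1$. Only $o(N)$ agents die, and each has $xg\ge1-o(1)$. The survival of initial agents near $x=\pm1$ gives $|h|\le1+\theta t+o(1)$.

Until $|M|$ first falls below $N^{1/4}$, $h$ is monotone and the elapsed time is $o(1)$, as in Step 2. Each agent dying in this stage therefore has $x=\operatorname{sign}M_0+o(1)$. By the block estimate there are $|M_0|+o(\sqrt N)$ such deaths, and they lower $\sum_ix_i^2$ by $\frac23|M_0|+o(\sqrt N)$.

Afterwards $\sqrt Nq_i=\theta_c+o(1)$ for all $i$. A death then requires $x\dot h>c_2$, for a constant $c_2>0$, and also $|x|\ge c$. It changes $\dot h$ by $\sqrt Nq_i(x_{\rm new}-x)$, with $x_{\rm new}$ uniform.

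While $|\dot h|>2$, each death thus lowers $|\dot h|$ by at least $c$ on average. From $|\dot h|\le2$, a bounded number of deaths leads to $|\dot h|\le c_2$ with probability at least $c$, and mutation then stops. Since $|\dot h|$ starts at $O(N^{1/4})$, there are only $O(N^{1/4})$ further deaths in probability. This completes the proof of Theorem 1. ∎

*Proof of Theorem 2.* Time is again counted in rounds. Draw $t+1$ genes for each agent in advance. For a fraction tending to $2^{-t-1}$ of the agents, all of these lie in $[-\frac12,\frac12]$. Hence $V\to\infty$ and $q_i\to0$ throughout the first $t$ rounds.

An agent with $x=0$ thus wins as if by fair coin tosses. Let $\psi$ be the probability that such a walk, with steps $R$ and $-1$, ever falls below $d$. Let $B$ be the mean number of mutations per agent by round $t$. Each new gene is uniform and independent of the past, so summing over births gives
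$$P_t(\tfrac12)\ge(1+B)(1-\psi)-o(1).\tag{13}$$

No agent mutates before round $n=\lfloor|d|\rfloor+1$. Given the initial genes, the first $n$ values of $s$ are therefore independent. Their common mean converges in law to $m=2\Phi(W/\sqrt2)-1$, with $W$ standard normal. Counting only the agents who lose all $n$ rounds gives
$$B\ge\mu_n-o(1),\qquad \mu_n=\mathbb E\int_{-1}^1\Big(\frac{1+xm}2\Big)^n\frac{dx}2.$$

For $d=-4$ we have $n=5$. Two rounds have Gaussian attendances with correlation $\frac13$, so $\mathbb E\,m^2=\frac2\pi\arcsin\frac13>\frac2{3\pi}$. Hence
$$\mu_5\ge\big(1+\tfrac{10}3\mathbb E\,m^2\big)/32>0.053.$$
For $R=3$ we have $\psi=\zeta^5$, where $\zeta\in(0,1)$ solves $2\zeta=1+\zeta^4$. Since $\zeta<0.544$, we get $\psi<0.048$. A larger prize only lowers $\psi$, so (13) proves (i).

For (ii), the first $n$ values of $s$ all equal $+1$ with limiting probability $\pi_n=\mathbb E\,\Phi(W/\sqrt2)^n$. Restricting to $W\ge2\sqrt{\ln n}$ gives $\pi_n\ge n^{-2-o(1)}$, and $\mu_n\ge2\pi_n/(n+1)$. On that event an initial agent with $p=1$ dies. Hence $P_t(1)\le1+B-\pi_n$ as $N\to\infty$.

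Ruin probabilities decrease with the prize, so we may bound them using $R=1+4\ln|d|/|d|$. The inequality $\mathbb E\,e^{\lambda X}\le e^{\lambda\mathbb EX+\lambda^2/2}$ for $X=\pm1$ makes $e^{\lambda\sum(as-\delta)}$ a supermartingale as $N\to\infty$, in two cases.

- For $x=0$, take $\lambda=2\delta$. This gives $\psi\le e^{-2\delta|d|/b}=|d|^{-4+o(1)}$.
- For $|x|\le\delta/2$, take $\lambda=\delta$. The ruin probability is at most $|d|^{-2+o(1)}$, so normalization of $P_t$ gives $1+B\le|d|$.

For large $|d|$ we therefore have $\mu_n\gg\psi$ and $\pi_n\gg(1+B)\psi$. By (13), these are the two required inequalities. ∎

In summary, we have determined where self-segregation ends when prizes exceed fines. The conclusions are as follows.

(1) Extreme behavior fails in prosperity as well as in depression. At deep thresholds the segregated phase extends only a distance $\sqrt{12/(\pi N)}$ above $R=1$, so its upper end approaches $R=1$ as the population grows.

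(2) The transition is first order. As $R$ decreases through $R_c$, the rms separation of the genes jumps from $1/\sqrt6$ to $1/2$. The segregated distribution is flat with an empty central gap, and segregation becomes complete as $\theta\to0$.

(3) The efficiency jumps at $R_c$ and keeps improving as $\theta$ decreases. In this limit the best prize therefore exceeds the fine by much less than $N^{-1/2}$, consistent with the small optimal excess observed in Ref. [3].

(4) Wealthy populations cluster, though weakly, because the bias of the initial population eliminates extreme agents. At finite $d$ we have proved this for sufficiently large $R$, but we have not located the transition there. The exact critical point applies to the uniform initial condition and the order of limits stated in Theorem 1.

---

[1] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[2] N. F. Johnson, P. M. Hui, R. Jonson, and T. S. Lo, Phys. Rev. Lett. **82**, 3360 (1999).

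[3] S. Hod and E. Nakar, Phys. Rev. Lett. **88**, 238702 (2002).

[4] T. S. Lo, P. M. Hui, and N. F. Johnson, Phys. Rev. E **62**, 4393 (2000).

[5] E. Nakar and S. Hod, cond-mat/0206056; S. Hod, cond-mat/0212055.

[6] E. Burgos, H. Ceva, and R. P. J. Perazzo, cond-mat/0301518; S. Hod and E. Nakar, cond-mat/0302099.

[7] K. Chen, B.-H. Wang, and B. Yuan, cond-mat/0305673; Phys. Rev. E **69**, 025102 (2004).

[8] N. F. Johnson, D. J. T. Leonard, P. M. Hui, and T. S. Lo, Physica A **283**, 568 (2000).

[9] For the local bound, due to Platonov, see J. Pitman, J. Combin. Theory A **77**, 279 (1997). For the Berry–Esseen bound see W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, New York, 1971), Chap. XVI.

[10] P. Massart, Ann. Probab. **18**, 1269 (1990).
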